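\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
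\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lagrangian rigidity and hyperpolar actions on semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the submanifolds of a semisimple adjoint orbit which are Lagrangian for a linear system of invariant symplectic forms. In a flag manifold of a compact simple group, two independent forms force such a submanifold to be an open part of a real flag manifold. We deduce a structure theorem for hyperpolar actions on semisimple symmetric spaces of arbitrary signature, whose proof uses no classification. We also show that minimal Lagrangian submanifolds of non-Einstein homogeneous K\"ahler manifolds of simple Lie groups are totally geodesic.
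\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:Intro}

Let $G$ be a connected real semisimple Lie group with a biinvariant pseudo-Riemannian metric. A subspace of~$\fg$ is called \emph{toral} if it consists of commuting semisimple elements. Given connected Lie subgroups $H$ and~$K$, we say that the action of $H\times K$ on~$G$ by left and right translations is \emph{hyperpolar} if, after conjugating~$H$, the normal space $\fa=(\fh+\fk)^\perp$ is nondegenerate and toral. The flat $A=\exp\fa$ then meets the orbits orthogonally and $HAK$ has interior points. If $K$ is a symmetric subgroup, we also say that $H$ acts hyperpolarly on the semisimple symmetric space~$G/K$. For Riemannian $G/K$ and closed~$H$, this is the usual notion of an action with a flat section. The Cartan, Iwasawa and Bruhat decompositions are examples. So are the \emph{Hermann actions}, for which both $H$ and $K$ are symmetric subgroups, see~\cite{hermann,matsuki}.

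Heintze, Palais, Terng and Thorbergsson~\cite{hptt} asked for the classification of hyperpolar actions in the compact case. Kollross~\cite{k02,k17} proved that an indecomposable one either has cohomogeneity one or has the orbits of a Hermann action. His proof goes through lists of subgroups, and at the end of~\cite{k17} he asks for a conceptual one. For the noncompact type, hyperpolar homogeneous foliations were classified in~\cite{bdt} and cohomogeneity one actions in~\cite{bt,ss}. We know of no general result for indefinite metrics.

We will see that these questions are instances of a local rigidity phenomenon in symplectic geometry. Let $\fa\subset\fg$ be any toral subspace and let $L\subset G$ be its centralizer. Each $X\in\fa$ defines an invariant closed two-form $\omega_X$ on $G/L$, the Kirillov--Kostant--Souriau form, which is symplectic for generic~$X$. We call a submanifold of~$G/L$ \emph{$\fa$-Lagrangian} if it has half the dimension and all the forms~$\omega_X$ vanish on it. For a hyperpolar action, the $H$-orbit through~$eL$ is $\fa$-Lagrangian.

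Section~\ref{sec:Constr} describes three sources of $\fa$-Lagrangian submanifolds. The first is orbits of symmetric subgroups. The second is arbitrary Lagrangian submanifolds of \emph{elementary} factors, on which the system $\{\omega_X\}$ reduces to a single real or holomorphic symplectic form. The third is extension from the Levi factor of a parabolic subgroup. Our main result says that there are no others.

\begin{maintheorem}\label{main:Lag}
Let $G$ be a connected real semisimple Lie group and let $\fa\subset\fg$ be toral. A real analytic submanifold of~$G/L$ is $\fa$-Lagrangian if and only if it is locally congruent to a parabolic extension of a product $N_0\times N_1\times\dots\times N_k$, where $N_0$ is a symmetric orbit and $N_1,\dots,N_k$ are Lagrangian submanifolds of elementary factors.

If $G$ is compact and simple and $\dim\fa\ge2$, then every connected smooth $\fa$-Lagrangian submanifold is an open part of a real flag manifold.
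\end{maintheorem}

Neither homogeneity nor completeness is assumed. To state the first application, we note that a Levi subalgebra $\fr\supset\fa$ splits canonically into ideals $\fr_*\oplus\fr_0\oplus\fr_1\oplus\dots\oplus\fr_k$. Here $\fr_*$ commutes with~$\fa$, every simple ideal of $(\fr_0)_\C$ carries two independent weights of~$\fa$, and $\fr_1,\dots,\fr_k$ are elementary.

\begin{maintheorem}\label{main:Hyp}
Assume $H\times K$ acts hyperpolarly on~$G$, with normal space~$\fa$. Then $H$ can be enlarged, without changing the generic orbits, to a group with Lie algebra
\[
\hat\fh=\fu\oplus\bigl((\fr_*\oplus\fr_0^\sigma\oplus\fh_1\oplus\dots\oplus\fh_k)\cap\fa^\perp\bigr).
\]
Here $\fr\oplus\fu$ is a parabolic subalgebra with nilradical~$\fu$ and $\fa\subset\fr$, the subalgebra $\fr_0^\sigma$ is the fixed algebra of an involution of~$\fr_0$, and $\fh_j\subset\fr_j$ is a subalgebra with a Lagrangian orbit in the $j$-th elementary factor.

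In particular, if $\fg_\C$ is simple, $\dim\fa\ge2$, and $\fh+\fa$ lies in no proper parabolic subalgebra, then $\hat\fh$ is a symmetric subalgebra.
\end{maintheorem}

The same holds for~$K$. Thus, apart from elementary pieces, every orthogonal decomposition $HAK$ is built from the classical ones. The elementary pieces admit no short list, since every prehomogeneous vector space with a nonconstant polynomial relative invariant produces one (Example~\ref{eg:pv}). For the compact type, Theorem~\ref{main:Hyp} gives back the theorem of~\cite{k17}, see Corollary~\ref{cor:Riem}. There only the proof is new. It uses no classification of Lie algebras, subgroups or symmetric spaces, and so answers the question of~\cite{k17}.

The second application concerns minimal Lagrangian submanifolds. Bryant~\cite{bryant} showed that they are locally abundant in K\"ahler--Einstein manifolds, while a general K\"ahler manifold has none. We determine them for the non-Einstein metrics which are homogeneous under a semisimple group. A \emph{real form} is a component of the fixed point set of an antiholomorphic involutive isometry.

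\begin{maintheorem}\label{main:Min}
Let $M$ be a K\"ahler manifold on which a connected semisimple Lie group~$G$ acts effectively and transitively by holomorphic isometries. Group the factors of~$M$ belonging to the simple factors of~$G$ as $M=M_0\times M_1\times\dots\times M_k$, where $M_0$ collects those which are not Einstein and $M_1,\dots,M_k$ are Einstein with distinct Einstein constants. Then every minimal Lagrangian submanifold of~$M$ is locally the product of a real form of~$M_0$ and of minimal Lagrangian submanifolds of $M_1,\dots,M_k$.

In particular, if $G$ is simple and $M$ is not Einstein, then every minimal Lagrangian submanifold of~$M$ is totally geodesic.
\end{maintheorem}

Several ideas used below have earlier sources. Passing from normal spaces to a Lagrangian submanifold of an adjoint orbit generalizes the Gauss map of a hypersurface in a sphere, studied by Palmer~\cite{palmer}. Real flag manifolds are known to be totally geodesic and Lagrangian, see~\cite{ohnita}. Lemma~\ref{lm:basic}(ii) is standard linear algebra of pencils of skew forms, cf.~\cite{kozlov}. Parabolic extension is the symplectic counterpart of the canonical extension of~\cite{bt}. That independent root directions determine one another is the principle behind the homogeneity theorems~\cite{thorbergsson,hl,christ} and behind the classification-free treatment of polar representations in~\cite{eh}. None of these results is used in our proofs.

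The paper proceeds as follows. Section~\ref{sec:Prelim} fixes notation. Section~\ref{sec:Constr} introduces the three constructions and removes the parabolic extension. In Sections~\ref{sec:Indep} and~\ref{sec:Tangent} we determine the tangent spaces of the remaining submanifolds, and in Section~\ref{sec:Symm} we integrate them, which proves Theorem~\ref{main:Lag}. Theorems~\ref{main:Hyp} and~\ref{main:Min} are proved in Sections~\ref{sec:Hyp} and~\ref{sec:Min}. We close with examples and open questions.

\section{Preliminaries}\label{sec:Prelim}

Since we have to pass to Levi subalgebras, we allow $\fg$ to be any real reductive Lie algebra with a nondegenerate invariant symmetric form $\ip{\cdot}{\cdot}$. Let $G$ be a connected group with Lie algebra~$\fg$ and let $\fa\subset\fg$ be toral, with centralizer~$L$. We have the orthogonal decomposition
\[
\fg=\fl\oplus\fm,\qquad \fm=[\fa,\fg],\qquad \fm_\C=\bigoplus_{\alpha\ne0}\fg_\alpha ,
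\]
where the $\fg_\alpha\subset\fg_\C$ are the weight spaces of~$\fa$. By a \emph{weight} we mean a nonzero weight, unless stated otherwise. An element $X\in\fa$ is \emph{regular} if no weight vanishes on it. A \emph{line} is a one-dimensional subspace $\ell\subset\fa_\C^*$ spanned by a weight, and $\fm_\ell$ is the sum of the $\fg_\alpha$ with $0\ne\alpha\in\ell$. Two weights are \emph{independent} if they span different lines.

Let $\cO=G/L$ and $o=eL$. For $y=gL$ and $X\in\fa$, put $X_y=\Ad(g)X$ and $\fm_y=\Ad(g)\fm$. We identify $T_y\cO$ with~$\fm_y$ by means of the action. The derivative of $y\mapsto X_y$ in the direction~$v$ is then $[v,X_y]$, and
\[
\omega_X(u,v)=\ip{X_y}{[u,v]}=\ip{[X_y,u]}{v}.
\]
This form is nondegenerate exactly if $X$ is regular. For a connected $\fa$-Lagrangian submanifold~$N$, we define
\[
\fc(N)=\operatorname{span}\{X_y\mid X\in\fa,\ y\in N\},\qquad \fh(N)=\fc(N)^\perp .
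\]
If $N$ is analytic, these spaces do not change when $N$ is replaced by an open subset.

\begin{lemma}\label{lm:basic}
Let $N$ be $\fa$-Lagrangian with $o\in N$, let $W=T_oN\subset\fm$, and let $X\in\fa$ be regular.
\begin{enumerate}
\item[(i)] We have $W^\perp\cap\fm=[X,W]\subset\fc(N)$.
\item[(ii)] $W_\C$ is the direct sum of the spaces $W_\ell=W_\C\cap\fm_\ell$, and $\dim W_\ell=\frac12\dim\fm_\ell$.
\item[(iii)] The vector fields given by $\fh(N)$ are tangent to~$N$. The space $\fh(N)$ is a subalgebra which normalizes~$\fc(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (i) says that $W$ is Lagrangian for~$\omega_X$. The inclusion follows by differentiating $y\mapsto X_y$ along~$N$.

For $Y\in\fa$, the operator $T=(\ad X)^{-1}\ad Y$ on~$\fm$ satisfies $\omega_Y(u,v)=\omega_X(Tu,v)$. Hence it preserves~$W$. It acts on $\fg_\alpha$ by $\alpha(Y)/\alpha(X)$, so the joint eigenspaces of these operators are the~$\fm_\ell$. They are mutually $\omega_X$-orthogonal, and (ii) follows.

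If $\xi\in\fh(N)$, then by (i) the $\fm$-component of~$\xi$ is orthogonal to $W^\perp\cap\fm$, so it lies in~$W$. The same holds at every $y\in N$. Therefore $[\xi,Y_y]$ is a derivative of $y\mapsto Y_y$ along~$N$, and it lies in $\fc(N)$. So $\fh(N)$ normalizes $\fc(N)$, and hence also its orthogonal complement.
\end{proof}

\begin{remark}\label{rem:scale}
Let us multiply the form on a simple ideal of~$\fg_\C$ by $\lambda\in\C^\times$, and divide the corresponding component of each $X\in\fa$ by~$\lambda$. This leaves the functionals $\ip{X_y}{\cdot}$ unchanged, and with them the forms~$\omega_X$ and the algebra $\fh(N)$. The weights on that ideal are divided by~$\lambda$, so $\fl$ and the spaces $\fm_\ell$ remain the same. In particular, if $\fg$ is semisimple, we may and do assume in Theorems~\ref{main:Lag} and~\ref{main:Hyp} that $\fa$ is taken with respect to the Killing form.
\end{remark}

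\section{Three Constructions}\label{sec:Constr}

The \emph{rank} of a simple ideal of~$\fg_\C$ will mean the dimension of the span of the weights of~$\fa$ occurring in it. Let $\fg_*$ be the largest ideal of~$\fg$ commuting with~$\fa$. Let $\fg_0$ be the ideal whose complexification is the sum of the simple ideals of rank at least two. (The symbol $\fg_0$ never denotes a weight space.) Each simple ideal of rank one determines a line~$\ell$. Collecting those which belong to $\ell$ or to its conjugate~$\bar\ell$, we obtain real ideals $\fg_1,\dots,\fg_k$, which we call \emph{elementary}. Thus
\begin{equation}\label{eq:split}
\fg=\fg_*\oplus\fg_0\oplus\fg_1\oplus\dots\oplus\fg_k,\qquad \cO=\cO_0\times\cO_1\times\dots\times\cO_k .
\end{equation}
A product of $\fa$-Lagrangian submanifolds of the factors is $\fa$-Lagrangian.

\subsection*{Elementary factors}
Let $j\ge1$. If $\ell=\bar\ell$, the forms $\omega_X$ on~$\cO_j$ are the multiples of one symplectic form. If $\ell\ne\bar\ell$, then $\fg_j$ is a complex Lie algebra and they are the real parts of the complex multiples of one holomorphic symplectic form. The $\fa$-Lagrangian submanifolds of $\cO_j$ are therefore just its Lagrangian, respectively complex Lagrangian, submanifolds. We refer to both as Lagrangian.

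\subsection*{Symmetric orbits}
Let $\sigma$ be an involutive automorphism of~$\fg_0$ whose fixed algebra $\fg_0^\sigma$ is orthogonal to~$\fa$. We call the orbit of the corresponding group through the base point of~$\cO_0$ a \emph{symmetric orbit}. All forms $\omega_X$ vanish on it. To find its dimension, use the Killing form of~$\fg_0$, as in Remark~\ref{rem:scale}. Then $\sigma=-1$ on the projection of~$\fa$, and for regular~$X$ the map $\ad X$ interchanges the two eigenspaces of~$\sigma$ in $\fm\cap\fg_0$. So the orbit is $\fa$-Lagrangian. For compact groups, symmetric orbits are the real flag manifolds.

\subsection*{Parabolic extension}
Let $\fq=\fr\oplus\fu$ be a parabolic subalgebra of~$\fg$ with nilradical $\fu=\fq^\perp$ and Levi subalgebra $\fr\supset\fa$. We allow $\fq=\fg$. Let $Q=UR$ be the corresponding connected group and let $\cO'=R/(R\cap L)$. The projection $\fq\to\fr$ induces an equivariant submersion $\pi\colon Q\cdot o\to\cO'$, whose fibers are the $U$-orbits. Since $\fu\perp\fq$, the restriction of $\omega_X$ to $Q\cdot o$ is $\pi^*\omega_X$. Moreover,
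\begin{equation}\label{eq:dim}
\dim\fm=\dim(\fm\cap\fr)+2\dim(\fm\cap\fu).
\end{equation}
Hence, if $N'\subset\cO'$ is $\fa$-Lagrangian, so is $\pi^{-1}(N')\subset\cO$. We call it the \emph{parabolic extension} of~$N'$. In Theorem~\ref{main:Lag}, the factors are those of the splitting~\eqref{eq:split} for~$\fr$.

\begin{definition}
A connected $\fa$-Lagrangian submanifold $N$ through~$o$ is \emph{full} if the Lie algebra generated by $\fc(N)$ contains~$\fm$.
\end{definition}

A full submanifold generates all the ideals $\fg_0,\dots,\fg_k$, so this condition does not depend on which of its points is moved to~$o$.

\begin{proposition}\label{prop:reduce}
Let $\fg$ be semisimple, endowed with its Killing form, and let $N\ni o$ be connected, analytic and $\fa$-Lagrangian. Let $\fq$ be minimal among the parabolic subalgebras containing $\fc(N)+\fh(N)$, and let $\fr\supset\fa$ be a Levi subalgebra of~$\fq$. Then, near~$o$, the submanifold $N$ is the parabolic extension of a full analytic $\fa$-Lagrangian submanifold $N'\subset\cO'$, and $\fh(N)=\fu\oplus\fh(N')$.
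\end{proposition}

\begin{proof}
Let $X$ be regular and $v\in T_yN$. Then $X_y$ and $[v,X_y]$ lie in~$\fq$. Since $\ad X_y$ is semisimple and invertible on~$\fm_y$, we get $v\in\fq$. Integrating along curves, we obtain $N\subset Q\cdot o$.

We have $\fu=\fq^\perp\subset\fh(N)$, so the fibers of~$\pi$ are tangent to~$N$. Hence $\pi|_N$ has constant rank, equal to $\frac12\dim\cO'$ by~\eqref{eq:dim}. Its local image~$N'$ is $\fa$-Lagrangian, and $N$ is locally open in $\pi^{-1}(N')$. The space $\fc(N')$ is the projection of $\fc(N)$ to~$\fr$. Together with $\fu\subset\fh(N)\subset\fq$, this gives $\fh(N)=\fu\oplus\fh(N')$.

Let $\fs$ be generated by $\fc(N')$. By Lemma~\ref{lm:basic}(iii), it is an ideal of the subalgebra $\tilde\fs=\fs+\fh(N')$. By minimality of~$\fq$, no proper parabolic subalgebra of~$\fr$ contains~$\tilde\fs$. We use the theorem of Borel and Tits~\cite[Proposition~3.1]{boreltits} that the normalizer of a nontrivial connected unipotent subgroup of a real reductive group lies in a proper real parabolic subgroup. It shows that the ideal $[\tilde\fs,\operatorname{rad}\tilde\fs]$, which consists of nilpotent elements, is zero. So $\tilde\fs$ is reductive, and so is~$\fs$. By Cartan's criterion, the Killing form of~$\fg$ is nondegenerate on $[\fs,\fs]$. Hence $\fs\cap\fs^\perp$ is central in~$\fs$, and therefore contained in~$\fl$.

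Now let $x\in\fm\cap\fr$ be orthogonal to~$\fs$. Then $x\in\fh(N')$, so $x\in T_oN'$ and $[X,x]\in\fs$, by Lemma~\ref{lm:basic}. As $\fs$ is $\ad X$-invariant, we get $x\in\fs\cap\fs^\perp\subset\fl$, that is, $x=0$. Since $\fs=(\fs\cap\fl)\oplus(\fs\cap\fm)$, it follows that $\fs\supset\fm\cap\fr$.
\end{proof}

\section{Independent Weights}\label{sec:Indep}

We denote the simple ideals of~$\fg_\C$ by~$\fg^i$, their weight spaces by $\fg^i_\alpha$, and we put $\fm^i=\fm_\C\cap\fg^i$. A subspace $J=\bigoplus_{\alpha\ne0}J_\alpha$ of~$\fm^i$, with $J_\alpha\subset\fg^i_\alpha$, is called a \emph{partial ideal} if $[\fg^i_\beta,J_\alpha]\subset J$ whenever $\alpha$ and $\beta$ are independent.

\begin{lemma}\label{lm:gen}
Assume $\fg^i$ has rank at least two.
\begin{enumerate}
\item[(i)] Let $\ell$ be a line and $\fn=\bigoplus_{\beta\notin\ell}\fg^i_\beta$. Then $\fg^i=\fn+[\fn,\fn]$. In particular, only the zero element of~$\fg^i$ commutes with~$\fn$.
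\item[(ii)] Every nonzero partial ideal of~$\fm^i$ equals~$\fm^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight spaces with weights in~$\ell$, including zero, span a complement of~$\fn$ which normalizes~$\fn$. So $\fn+[\fn,\fn]$ is a nonzero ideal, which proves~(i).

For (ii), put $J^0=\sum_\gamma[\fg^i_{-\gamma},J_\gamma]$. Let $z\in J_\alpha$ with $\alpha\in\ell$, and let $x\in\fg^i$ have weight $\delta\in\ell$, possibly zero. By~(i), $x$ is a sum of brackets $[y,y']$, where $y$ and $y'$ have weights $\beta,\beta'\notin\ell$ with $\beta+\beta'=\delta$. We have
\[
[[y,y'],z]=[y,[y',z]]-[y',[y,z]],
\]
and the inner brackets on the right lie in~$J$. The weights $\beta$ and $\alpha+\beta'$ lie outside~$\ell$ and their sum lies in~$\ell$. So they are independent unless $\alpha+\delta=0$, and the same is true of $\beta'$ and $\alpha+\beta$. Hence $[x,z]\in J$ if $\delta\ne-\alpha$, and $[x,z]\in\sum_{\gamma\notin\ell}[\fg^i_{-\gamma},J_\gamma]$ if $\delta=-\alpha$.

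It follows that $[\fg^i,J]\subset J+J^0$, that the zero weight space preserves $J$ and~$J^0$, and that $J^0=\sum_{\gamma\notin\ell}[\fg^i_{-\gamma},J_\gamma]$ for every line~$\ell$. For $0\ne\delta\in\ell$ and $\gamma\notin\ell$, we have
\[
[\fg^i_\delta,[\fg^i_{-\gamma},J_\gamma]]\subset[\fg^i_{\delta-\gamma},J_\gamma]+[\fg^i_{-\gamma},J_{\gamma+\delta}]\subset J .
\]
Thus $J+J^0$ is a nonzero ideal of~$\fg^i$, and $J=\fm^i$.
\end{proof}

Let $N$ be $\fa$-Lagrangian. Choose a local lift $g\colon N\to G$ and write $g^{-1}dg=\varphi+\psi$, where $\varphi$ has values in~$\fl$ and $\psi$ has values in~$\fm$. The form~$\psi$ identifies the complexified tangent bundle with a subbundle $W=\bigoplus W_\ell$ of $N\times\fm_\C$. The connection $\nabla=d+\ad\varphi$ is a derivation of the bracket, and it preserves every~$\fg^i_\alpha$. For complex vector fields $U,V$ on~$N$, with $u=\psi(U)$ and $v=\psi(V)$, the Maurer--Cartan equation reads
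\begin{equation}\label{eq:MC}
\psi([U,V])=\nabla_Uv-\nabla_Vu+[u,v]_\fm,\qquad R^\nabla(U,V)=-\ad\,[u,v]_\fl .
\end{equation}

\begin{lemma}\label{lm:MC}
Let $u$ and $v$ be sections of $W_\ell$ and $W_{\ell'}$, where $\ell\ne\ell'$. Then $\nabla_Uv$ is a section of~$W_{\ell'}$, and for every line~$\ell''$ the $\fm_{\ell''}$-component of $[u,v]$ is a section of~$W_{\ell''}$.
\end{lemma}

\begin{proof}
In the first equation of~\eqref{eq:MC}, the term $\nabla_Uv$ lies in $\fm_{\ell'}$, the term $\nabla_Vu$ lies in~$\fm_\ell$, and all weights of $[u,v]$ lie outside $\ell\cup\ell'$. Now use Lemma~\ref{lm:basic}(ii).
\end{proof}

\begin{proposition}\label{prop:onto}
Assume that $N$ is analytic and full, or that $N$ is smooth and $G$ is compact. If $\fg^i$ has rank at least two, then at every point of~$N$ the projections $W\to\fg^i_\alpha$ are surjective.
\end{proposition}

\begin{proof}
We may work at $o$, with $g(o)=e$. Let $X$ be regular.

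First let $G$ be compact. If the projection is not surjective, then some nonzero $z\in\fg^i_{-\alpha}$ is orthogonal to~$W$. By Lemma~\ref{lm:basic}(i) we have $z\in[X,W]$, and so $z\in W$. But then $\bar z\in W$ too, while $\omega_X(z,\bar z)=-\alpha(X)\ip{z}{\bar z}\ne0$. This is a contradiction.

Now let $N$ be analytic and full. Let $\mathfrak E$ be the Lie algebra of pairs $(U,x)$, where $U$ is the germ at~$o$ of a complex analytic vector field on~$N$ and $x$ is the germ of a $\fg_\C$-valued analytic function. Here and below, complex means complex-valued. The bracket is
\[
[(U,x),(V,y)]=([U,V],\,Uy-Vx+[x,y]).
\]
The constant functions in~$\fa$ act diagonalizably on~$\mathfrak E$. For $\alpha\ne0$, the weight space consists of the $\fg_\alpha$-valued functions. By the Maurer--Cartan equation, the elements $\hat U=(U,g^{-1}Ug)$ form a subalgebra. Let $\mathfrak D_\ell$ be the smallest $\fa$-invariant subspace containing all $\hat U$ with $\psi(U)\in W_\ell$, and put $\mathfrak D=\sum_\ell\mathfrak D_\ell$. Then $\mathfrak D$ contains all~$\hat U$. We claim that
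\begin{equation}\label{eq:DD}
[\mathfrak D_\ell,\mathfrak D_{\ell'}]\subset\mathfrak D\qquad\text{for }\ell\ne\ell'.
\end{equation}
Choose $Y\in\fa_\C$ annihilated by $\ell'$ but not by~$\ell$, and choose $Y'$ the other way round. The space $\mathfrak D_\ell$ is spanned by the elements $p(\ad Y)\hat U$, where $\psi(U)\in W_\ell$ and $p$ is a polynomial, and similarly for $\mathfrak D_{\ell'}$. As $\ad Y$ kills $\mathfrak D_{\ell'}$ and $\ad Y'$ kills~$\mathfrak D_\ell$, we have
\[
[p(\ad Y)\hat U,\,p'(\ad Y')\hat V]=p(\ad Y)\,p'(\ad Y')\,[\hat U,\hat V]\in\mathfrak D ,
\]
which proves~\eqref{eq:DD}.

Let $\mathfrak T_\ell$ be the subalgebra generated by~$\mathfrak D_\ell$. All its weights lie in~$\ell$. By~\eqref{eq:DD}, the space $\mathfrak T_\ell+\mathfrak D$ is invariant under~$\mathfrak D_\ell$, and therefore
\begin{equation}\label{eq:TD}
[\mathfrak T_\ell,\mathfrak D]\subset\mathfrak T_\ell+\mathfrak D .
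\end{equation}
Hence $\sum_\ell\mathfrak T_\ell$ is invariant under~$\mathfrak D$, so it is the subalgebra generated by~$\mathfrak D$. It follows that $\mathfrak S=\fa_\C+\sum_\ell\mathfrak T_\ell$ is a subalgebra.

The values at~$o$ of the functions in~$\mathfrak S$ form a subalgebra of~$\fg_\C$. For a function~$x$, we have $[\hat U,x]=\Ad(g)^{-1}U(\Ad(g)x)$. So this subalgebra contains all Taylor coefficients at~$o$ of the maps $y\mapsto Z_y$, $Z\in\fa$. These span $\fc(N)$, and by fullness the subalgebra contains~$\fm_\C$. Taking weight components, we see that for $\alpha\in\ell$ every element of~$\fg_\alpha$ is the value of a function of weight~$\alpha$ in~$\mathfrak T_\ell$.

Let $D_\beta$ be the projection of $W_o$ to~$\fg_\beta$, and let $D=\bigoplus D_\beta$. Then $D_\beta$ is the set of values of the elements of weight~$\beta$ in~$\mathfrak D$. If $\alpha\in\ell$ and $\beta\notin\ell$, then $\alpha+\beta\notin\ell$, and \eqref{eq:TD} gives
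\[
[\fg_\alpha,D_\beta]\subset D_{\alpha+\beta}.
\]
Thus $D\cap\fg^i$ is a partial ideal. Suppose it is zero. Then each $D_\beta$ commutes with the $\fg^i_\alpha$ for $\alpha$ independent of~$\beta$, so $D\perp\fg^i$ by Lemma~\ref{lm:gen}(i). But then $\fm^i\subset[X,W_o]\subset D$ by Lemma~\ref{lm:basic}(i), a contradiction. Hence $\fm^i\subset D$ by Lemma~\ref{lm:gen}(ii).
\end{proof}

\section{Tangent Spaces}\label{sec:Tangent}

In this section we keep the assumptions of Proposition~\ref{prop:onto} and fix a point of~$N$. An \emph{index} is a pair $(i,\alpha)$ with $\alpha\ne0$ and $\fg^i_\alpha\ne0$. We write $u^i_\alpha$ for the components of $u\in\fm_\C$, and $\supp u$ for the set of indices at which they are nonzero. For a set $S$ of indices, put $W_S=\{u\in W\mid\supp u\subset S\}$.

\begin{proposition}\label{prop:tangent}
The space $W$ is the direct sum of its intersections with the complexifications of $\fg_0,\fg_1,\dots,\fg_k$. Moreover, there are an involution $i\mapsto i'$ of the set of simple ideals of rank at least two and numbers $\mu_i\in\C^\times$, with $\mu_{i'}=\mu_i^{-1}$ and with $\mu_i=-1$ if $i'=i$, such that
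\[
W\cap(\fg_0)_\C=\bigoplus W_S ,
\]
where $S$ runs over the pairs $\{(i,\alpha),(i',\mu_i\alpha)\}$. Each $W_S$ is the graph of a linear isomorphism $\fg^i_\alpha\to\fg^{i'}_{\mu_i\alpha}$.
\end{proposition}

\begin{proof}
Let $u\in W_\ell$ and $v\in W_{\ell'}$ with $\ell\ne\ell'$, and let $\alpha\in\ell$, $\beta\in\ell'$ be nonzero. Let $w$ be the component of $[u,v]$ belonging to $\C(\alpha+\beta)$. It lies in~$W$ by Lemma~\ref{lm:MC}. Since $\alpha$ and $\beta$ are independent, we have
\begin{equation}\label{eq:w}
w^j_{\mu(\alpha+\beta)}=[u^j_{\mu\alpha},v^j_{\mu\beta}]\qquad\text{for all $j$ and all $\mu\in\C^\times$.}
\end{equation}

Fix an ideal $\fg^i$ of rank at least two. Among the elements of $\bigcup_\ell W_\ell$ with a nonzero component in~$\fg^i$, let $k_i$ be the least cardinality of the support. Call such an element \emph{minimal} if its support has cardinality~$k_i$. Assume that $u$ is minimal and that $[u^i_\alpha,v^i_\beta]\ne0$. By~\eqref{eq:w}, the map $(j,\mu(\alpha+\beta))\mapsto(j,\mu\alpha)$ embeds $\supp w$ into $\supp u$, and by minimality it is bijective. So $w$ is minimal, and
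\begin{equation}\label{eq:imp}
u^j_{\mu\alpha}\ne0\quad\text{implies}\quad w^j_{\mu(\alpha+\beta)}\ne0\ \text{ and }\ v^j_{\mu\beta}\ne0 .
\end{equation}

Now fix $j$ and $\mu$ such that the support of some minimal element contains $(i,\alpha)$ and $(j,\mu\alpha)$ for some~$\alpha$. For each~$\alpha$, let $J_\alpha$ be the span of the components $u^i_\alpha$ of all minimal~$u$ with $u^j_{\mu\alpha}\ne0$. Every element of $\fg^i_\beta$ is of the form $v^i_\beta$, by Proposition~\ref{prop:onto}. So \eqref{eq:w} and \eqref{eq:imp} show that $\bigoplus J_\alpha$ is a nonzero partial ideal. Hence
\begin{equation}\label{eq:J}
J_\alpha=\fg^i_\alpha\qquad\text{for all }\alpha .
\end{equation}
In particular, $\fg^j$ has rank at least two.

Suppose $v\in W$ has $v^j_{\mu\beta}=0$. By \eqref{eq:imp} and~\eqref{eq:J}, the component $v^i_\beta$ commutes with all $\fg^i_\alpha$ such that $\alpha$ is independent of~$\beta$. So $v^i_\beta=0$ by Lemma~\ref{lm:gen}(i). By Proposition~\ref{prop:onto}, the rule $v^j_{\mu\beta}\mapsto v^i_\beta$ therefore defines a surjective linear map $\fm^j\to\fm^i$. By~\eqref{eq:w}, this map preserves brackets of vectors with independent weights. Its kernel is thus a proper partial ideal, so it is zero.

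Call two indices belonging to ideals of rank at least two \emph{equivalent} if the corresponding projections have the same kernel on~$W$. We have just shown that
\begin{equation}\label{eq:equiv}
(i,\beta)\text{ is equivalent to }(j,\mu\beta)\text{ for every weight $\beta$ of }\fg^i .
\end{equation}
Consequently, if $u$ is minimal and $u^i_\alpha\ne0$, then $\supp u$ is exactly the equivalence class $S$ of $(i,\alpha)$. By \eqref{eq:J} with $(j,\mu)=(i,1)$, such elements exist for every weight~$\alpha$ of~$\fg^i$, and the projection $W_S\to\fg^i_\alpha$ is surjective. It is injective by the definition of equivalence. Subtracting elements of the spaces $W_S$ from an arbitrary element of~$W$, we obtain
\[
W=\bigoplus_SW_S\ \oplus\ W',\qquad W'\subset(\fg_1\oplus\dots\oplus\fg_k)_\C .
\]
By Lemma~\ref{lm:basic}(ii), the space $W'$ splits along the elementary ideals.

For regular~$X$, each summand of~$W$ is $\omega_X$-isotropic in its ideal, so each has half the dimension available there. This gives
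\[
\sum_i\frac{\dim\fm^i}{k_i}=\sum_S\dim W_S=\sum_i\frac{\dim\fm^i}{2},
\]
where the sums run over the ideals of rank at least two. The value $k_i=1$ is impossible, since it would mean $\fm^i\subset W$. Hence $k_i=2$ for all~$i$. By~\eqref{eq:equiv}, the classes meeting $\fg^i$ are then of the form $\{(i,\beta),(i',\mu_i\beta)\}$, with $i'$ and $\mu_i$ independent of~$\beta$. Applying this twice gives $i''=i$ and $\mu_i\mu_{i'}=1$. If $i'=i$, then $\mu_i\ne1$, and so $\mu_i=-1$.
\end{proof}

\section{Symmetric Orbits}\label{sec:Symm}

\begin{proposition}\label{prop:symm}
Let $N\ni o$ be as in Proposition~\ref{prop:onto}. Then $N$ is locally a product $N_0\times N_1\times\dots\times N_k$ of $\fa$-Lagrangian submanifolds $N_j\subset\cO_j$. The factor $N_0$ is open in a symmetric orbit, and $\fh(N_0)=\fg_0^\sigma$, where $\fh(N_0)$ is formed in~$\fg_0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tangent}, the projection $N\to\cO_j$ has constant rank $\frac12\dim\cO_j$, and its local image $N_j$ is $\fa$-Lagrangian. For dimension reasons, $N$ is locally open in the product of the~$N_j$. From now on we may assume $\fg=\fg_0$ and $N=N_0$.

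We first show that $W$ is $\nabla$-parallel. Let $S\ni(i,\gamma)$ be a pair as in Proposition~\ref{prop:tangent}, with $\gamma\in\ell$. By Lemma~\ref{lm:gen}(i), the space $\fg^i_\gamma$ is spanned by brackets of weight vectors whose weights lie outside~$\ell$. Lift these vectors to the spaces~$W_{S'}$ and apply~\eqref{eq:w}. It follows that $W_S$, and hence $W_\ell$, is spanned by the $\fm_\ell$-components of brackets $[u,v]$, where $u\in W_{\ell'}$, $v\in W_{\ell''}$ and the lines $\ell,\ell',\ell''$ are distinct.

Now let $U$ be a vector field with $\psi(U)\in W_\ell$. By Lemma~\ref{lm:MC}, the derivation $\nabla_U$ preserves the bundles $W_{\ell'}$ with $\ell'\ne\ell$. By the preceding paragraph and Lemma~\ref{lm:MC}, it preserves $W_\ell$ as well. So $W$ is parallel.

Both equations~\eqref{eq:MC} now give information: we have $[W,W]_\fm\subset W$, and $[W,W]_\fl$ preserves~$W$. Hence $W+[W,W]$ is a $\nabla$-parallel bundle of subalgebras. As it contains the values of~$\psi$, it is also parallel for the flat connection $\nabla+\ad\psi$. This means that $\Ad(g)(W+[W,W])$ is a constant subalgebra. It contains $T_yN$ and is orthogonal to all~$X_y$, for every $y\in N$. We conclude that
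\begin{equation}\label{eq:Tinh}
T_yN\subset\fh(N)\qquad\text{for all }y\in N .
\end{equation}
Together with Lemma~\ref{lm:basic}(iii), this shows that $N$ is open in an orbit of the group of~$\fh(N)$.

It remains to see that $\fh(N)$ is symmetric. The data $i'$ and $\mu_i$ are constant along~$N$, because $W$ is parallel. By Remark~\ref{rem:scale}, we may rescale one ideal in each pair $\{i,i'\}$ with $i\ne i'$ so that $\mu_i=-1$ for all~$i$. Write $\fc$ and $\fh$ for the complexified spaces $\fc(N)$ and $\fh(N)$, formed after this rescaling, and let $Z\in\fa$ be regular. Then $(\ad Z)^2$ acts on each~$W_S$ as a scalar, and
\begin{equation}\label{eq:compl}
\fm_\C=W\oplus[Z,W].
\end{equation}
For $u,v\in W$ and $X\in\fa$, we get
\[
\omega_X([Z,u],[Z,v])=-\omega_X((\ad Z)^2u,v)=0 .
\]
By \eqref{eq:Tinh} and Lemma~\ref{lm:basic}(i), the $\fm$-component of each element of~$\fc$ lies in $[Z,W]$. So $\ip{X}{[\fc,\fc]}=0$. The same argument applies at every $y\in N$, and the elements $X_y$ span~$\fc$. Therefore $\ip{\fc}{[\fc,\fc]}=0$. With Lemma~\ref{lm:basic}(iii), we arrive at
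\[
[\fh,\fh]\subset\fh,\qquad[\fh,\fc]\subset\fc,\qquad[\fc,\fc]\subset\fh .
\]
Thus $\fh+\fc$ is a subalgebra. It contains $\fm_\C$ by~\eqref{eq:compl}, so it equals~$\fg_\C$. The sum is direct, because $\fh=\fc^\perp$. Hence the map $\sigma$ which is $1$ on~$\fh$ and $-1$ on~$\fc$ is an involutive automorphism. An involution of a semisimple Lie algebra is determined by its fixed algebra, and $\fh$ is real, so $\sigma$ preserves~$\fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Lag}]
The submanifolds in the statement are $\fa$-Lagrangian by Section~\ref{sec:Constr}. For the converse, move the given point to~$o$, apply Proposition~\ref{prop:reduce}, and then apply Proposition~\ref{prop:symm} to~$N'$.

If $G$ is compact and simple and $\dim\fa\ge2$, then $\fg=\fg_0$, because the weights span~$\fa_\C^*$. So Proposition~\ref{prop:symm} applies to any smooth~$N$. The subalgebra $\fg^\sigma$ is locally constant along~$N$, so a connected $N$ lies in a single symmetric orbit.
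\end{proof}

\section{Hyperpolar Actions}\label{sec:Hyp}

\begin{proof}[Proof of Theorem~\ref{main:Hyp}]
Since $\fh$ and $\fk$ are subalgebras orthogonal to~$\fa$, their projections to~$\fm$ are isotropic for all~$\omega_X$. These projections span~$\fm$, because $\fh+\fk=\fa^\perp\supset\fm$. So each has half the dimension, and a neighborhood~$N$ of~$o$ in $H\cdot o$ is $\fa$-Lagrangian. Put $\hat\fh=\fh(N)$. As $\fc(N)$ is the span of $\Ad(H)\fa$, we have $\fh\subset\hat\fh\subset\fa^\perp$.

Let $\hat H$ be the connected group of~$\hat\fh$. In this paragraph we use the given metric, for which $\fa$ is nondegenerate. Then $H\exp(\fa)K$ contains a neighborhood of~$e$. The $\hat H\times K$-orbits through the points of $\exp\fa$ are orthogonal to $\exp\fa$. So they have codimension at least $\dim\fa$ on an open set, hence everywhere, by analyticity. The $H\times K$-orbit through~$e$ has exactly this codimension. Thus the orbits of the two actions have the same tangent spaces on a dense open set.

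By Propositions~\ref{prop:reduce} and~\ref{prop:symm}, we have $\hat\fh=\fu\oplus\fh(N')$, where $N'=N_0\times\dots\times N_k$ locally. For $0\le j\le k$, let $\fh_j$ be the set of $\xi\in\fr_j$ such that the functions $y\mapsto\ip{\xi}{X_y}$, $X\in\fa$, are constant on~$N_j$. The variables of the product can be moved separately, so
\[
\fh(N')=(\fr_*\oplus\fh_0\oplus\dots\oplus\fh_k)\cap\fa^\perp .
\]
A Hamiltonian which is constant on a Lagrangian submanifold has its vector field tangent to it. So $\fh_j$ is tangent to~$N_j$. It follows that $\ip{[\fh_j,\fh_j]}{X_y}=0$ on~$N_j$, and $\fh_j$ is a subalgebra. It contains the projection of~$\fh$, so $N_j$ is open in one of its orbits.

Finally, $\fh_0$ contains $\fh(N_0)=\fr_0^\sigma$, and we have just seen that $[\fh_0,\fh_0]\subset\fh(N_0)$. Hence an element $\xi\in\fh_0$ with $\sigma\xi=-\xi$ commutes with~$\fr_0^\sigma$. By invariance of the Killing form, it also commutes with the $(-1)$-eigenspace of~$\sigma$, so $\xi=0$. Thus $\fh_0=\fr_0^\sigma$. In the last statement of the theorem we have $\fq=\fg=\fr_0$, which gives $\hat\fh=\fg^\sigma$.
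\end{proof}

In the Riemannian case the factors decouple, and the elementary ones become cohomogeneity one actions.

\begin{corollary}\label{cor:Riem}
Let $G/K$ be a simply connected Riemannian symmetric space of compact or noncompact type, and let $H$ be a closed connected subgroup acting hyperpolarly. Then $H$ has the same orbits as a group with Lie algebra
\[
\fu\oplus(\fr_*\cap\fa^\perp)\oplus\fr_0^\sigma\oplus\fh_1\oplus\dots\oplus\fh_k ,
\]
where the ideals of~$\fr$ shown are invariant under the involution defining~$K$, and each $\fh_j$ acts with cohomogeneity one on the symmetric space of~$\fr_j$. For the compact type, $\fu=0$ and the action is a product of a transitive action, a Hermann action and cohomogeneity one actions.
\end{corollary}

\begin{proof}
The smooth $H$-invariant functions separate the $H$-orbits, and by Theorem~\ref{main:Hyp} they are $\hat H$-invariant. So $H$ and $\hat H$ have the same orbits.

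Let $\fg=\fk\oplus\fp$ be given by the involution~$\theta$. For the compact type, $\fr=\fq=\fg$. For the noncompact type, we take $\fr=\fq\cap\theta\fq$. As $\theta=-1$ on~$\fa$, it preserves $\fr_*,\fr_0,\dots,\fr_k$. For $j\ge1$, the projection of~$\fa$ to~$\fr_j$ is spanned by one element~$X_j$. Put $\fk_j=\fk\cap\fr_j$. The orthogonal complement of $\fh_j+\fk_j$ in~$\fr_j$ is orthogonal to $\hat\fh+\fk$, so it lies in $\fa\cap\fr_j\subset\R X_j$. If it equals $\R X_j$ for all~$j$, the assertion follows. So suppose that $\fh_j+\fk_j=\fr_j$ for some~$j$.

For the compact type, $\ip{X_j}{\cdot}$ is a nonzero character of~$\fh_j$ which vanishes on $\fh_j\cap\fk_j$. It defines a closed one-form without zeros on the compact simply connected symmetric space of~$\fr_j$, which is impossible.

For the noncompact type, choose $Y=X_j+\kappa\in\fh_j$ with $\kappa\in\fk_j$. The projections of $\fh_j$ and $\fk_j$ to $\fm\cap\fr_j$ are complementary Lagrangian subspaces, and both contain the projection of~$Y$. Hence $\kappa$ commutes with~$X_j$. So $X_j$ is the hyperbolic part of~$Y$, and therefore normalizes~$\fh_j$. The same is then true of its conjugates under the group of~$\fh_j$. These generate~$\fr_j$ by fullness, so $\fh_j$ is an ideal. But the orbit of an ideal is symplectic, and cannot be Lagrangian.
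\end{proof}

\section{Minimal Lagrangian Submanifolds}\label{sec:Min}

We use two published facts. By Borel~\cite{borel}, a K\"ahler manifold as in Theorem~\ref{main:Min} is an adjoint orbit $G/L$ with K\"ahler form~$\omega_X$, where $L$ is the centralizer of~$X$, is compact, and contains a Cartan subgroup of~$G$. By Dazord~\cite{dazord}, see also~\cite{bryant}, the Ricci form of a K\"ahler manifold vanishes on every minimal Lagrangian submanifold.

\begin{proof}[Proof of Theorem~\ref{main:Min}]
The Ricci form is closed and invariant. As $\fg$ is semisimple, it equals $\omega_Y$ for some $Y$ in the center of~$\fl$. Let $\fa$ be spanned by $X$ and~$Y$. A minimal Lagrangian submanifold~$N$ is then $\fa$-Lagrangian. It is analytic, being a minimal submanifold of an analytic Riemannian manifold. No proper parabolic subalgebra contains~$\fa$, since otherwise $\fl$ would contain a nonzero hyperbolic element. By Proposition~\ref{prop:reduce}, $N$ is full.

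The factor of~$M$ belonging to a simple ideal has Einstein constant~$\lambda$ exactly if the component of $Y-\lambda X$ in this ideal vanishes. So it is Einstein exactly if the ideal has rank one, and two such ideals determine the same line exactly if their constants agree. Thus the splitting in the theorem is~\eqref{eq:split}. By Proposition~\ref{prop:symm}, $N$ is locally a product $N_0\times\dots\times N_k$. Each factor is minimal, and $N_0$ is open in a symmetric orbit.

The involution $\sigma$ sends the $\fg_0$-component of~$X$ to its negative. It therefore induces an involution~$s$ of~$M_0$ with $s^*\omega_X=-\omega_X$, which fixes the symmetric orbit pointwise. Under a Cartan subgroup in~$L$, the tangent space of~$M_0$ is a sum of inequivalent two-dimensional modules. So there is only one invariant almost complex structure $J$ for which $\omega_X(\cdot,J\cdot)$ is a Riemannian metric. Hence $s^*J=-J$, and $s$ is an antiholomorphic isometry. Its fixed point set is totally geodesic, has half the dimension, and contains~$N_0$.
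\end{proof}

\section{Examples}\label{sec:Examples}

\begin{example}
Let $M=\mathrm{SU}(3)/T^2$ carry an invariant K\"ahler metric which is not Einstein. Then $\fa$ is the Lie algebra of~$T^2$, and an involution which is $-1$ on~$\fa$ is conjugate under $T^2$ to complex conjugation. So every connected minimal Lagrangian submanifold is congruent to an open part of the manifold of real flags in~$\R^3$. For the Einstein metric, in contrast, the local solutions depend on arbitrary functions~\cite{bryant}.
\end{example}

\begin{example}
Let $G$ be compact and simple, and let $f$ be a diffeomorphism between connected open subsets of a flag manifold $G/L$. Assume $f$ preserves two linearly independent invariant symplectic forms $\omega_X$ and~$\omega_Y$. Its graph is $\fa$-Lagrangian in $G/L\times G/L$, for $\fa$ spanned by $(X,-X)$ and $(Y,-Y)$. By Proposition~\ref{prop:symm}, the graph is open in a symmetric orbit. The involution must interchange the two ideals, as otherwise the orbit would be a product. So $f$ is induced by an automorphism of~$\fg$.
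\end{example}

\begin{example}
Let $\fr\oplus\fu$ and $\fr\oplus\fu^-$ be opposite parabolic subalgebras. Suppose $\fh',\fk'\subset\fr$ are subalgebras such that $(\fh'+\fk')^\perp\cap\fr$ is nondegenerate and toral. Then $\fh=\fh'\oplus\fu$ and $\fk=\fk'\oplus\fu^-$ define a hyperpolar action. Taking $\fh'$ and $\fk'$ symmetric, we obtain decompositions which interpolate between those of Bruhat and of Matsuki~\cite{matsuki}.
\end{example}

\begin{example}\label{eg:pv}
Let $H_0\subset\mathrm{GL}(n,\R)$, $n\ge2$, have an open orbit in~$\R^n$ and a homogeneous polynomial relative invariant~$f$ of degree $d>0$. See~\cite{sk} for many such groups. Let $H_1\subset H_0$ be the identity component of the stabilizer of~$f$. Consider the pseudo-sphere
\[
M=\{(x,\xi)\in\R^n\times(\R^n)^*\mid\xi(x)=1\},
\]
which is a symmetric space of $\mathrm{SO}(n,n)$. The additive group of skew forms $b$ on~$\R^n$ acts by $(x,\xi)\mapsto(x,\xi+b(x,\cdot))$, transitively on the fibers of $(x,\xi)\mapsto x$. Let $H$ be its semidirect product with~$H_1$. Over the open orbit of~$H_0$, the $H$-orbits are open in the level sets of~$f(x)$. The ambient gradient of $\log|f(x)|$ is null, and by Euler's identity its inner product with the position vector equals~$d$. So its part tangent to~$M$ is not null. Hence $H$ acts hyperpolarly with cohomogeneity one.
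\end{example}

\section{Open Questions}\label{sec:OpenQ}

For indefinite metrics, a flat nondegenerate normal space may contain elements which are not semisimple. Such actions are not covered by Theorem~\ref{main:Hyp}, and it would be interesting to find a structure theorem for them. One may also ask what remains of Theorem~\ref{main:Lag} for submanifolds which are isotropic, or coisotropic, for a linear system of invariant forms. Our argument uses the half-dimension condition already in Lemma~\ref{lm:basic}. Finally, we do not know whether Theorem~\ref{main:Min} has an analogue for homogeneous bounded domains which are not symmetric.

\end{document}
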